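\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rk}[theorem]{Remark}

\newcommand{\quot}{/\!\!/}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\Gad}{G_{\rm ad}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}

\title{Regular orbits for involutions of reductive Lie algebras:\\ a short proof}
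\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\theta$ be an involution of a connected reductive group $G$, in characteristic zero or odd good characteristic, and let $\fp$ be its $(-1)$-eigenspace in $\Lie(G)$. A theorem of Kostant and Rallis, extended to positive characteristic by Levy, says that the fixed group of $\theta$ in the adjoint group has a dense open orbit in the nilpotent cone of $\fp$, and in every fibre of $\fp\to\fp\quot G^\theta$. We give a short proof, based on dimension counts and the extraction of a square root. It uses no $\mathfrak{sl}(2)$-triples, no associated cocharacters, and no classification of nilpotent orbits or of involutions.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\neq 2$, and let $G$ be a connected reductive group over $k$ for which $p$ is good. We count $p=0$ as good. An automorphism $\theta$ of $G$ with $\theta^2=1$ splits $\fg=\Lie(G)$ into a $(+1)$-eigenspace $\fk$ and a $(-1)$-eigenspace $\fp$. Put
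$$K=(G^\theta)^\circ,\qquad \tau(g)=g^{-1}\theta(g),\qquad K^*=\{g\in G\mid \tau(g)\in Z(G)\}.$$
The group $K^*$ normalizes $K$, and it acts on $\fp$ and on the variety $\cN$ of nilpotent elements of $\fp$. Call $x\in\fp$ {\it regular} if $\dim Z_G(x)\leq\dim Z_G(y)$ for all $y\in\fp$. Regular elements form an open subset of $\fp$. Let $r$ be the dimension of a maximal $\theta$-split torus, and let $d=\dim\fp-r$. Our purpose is to give a simple proof of the following two results.

\begin{theorem}\label{nilthm}
The set $\cN_\reg$ of regular nilpotent elements of $\fp$ is one $K^*$-orbit, open and dense in $\cN$. The irreducible components of $\cN$ have dimension $d$ and are permuted transitively by $K^*$.
\end{theorem}

\begin{theorem}\label{fibthm}
In each fibre of the quotient morphism $\pi:\fp\to\fp\quot K=\Spec k[\fp]^K$, the regular elements form one $K^*$-orbit, which is open and dense in the fibre.
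\end{theorem}

The quotients of $\fp$ by $K$, $G^\theta$ and $K^*$ coincide (Lemma \ref{dense}(c)).

Over ${\mathbb C}$ these theorems are due to Kostant and Rallis \cite{KR}, who worked with a real form and with principal normal $\mathfrak{sl}(2)$-triples. In good characteristic they are due to Levy \cite{Levy}. For Thm.~\ref{fibthm} he also assumes that the derived group is simply-connected and that $\fg$ has a non-degenerate invariant form; we will not need these assumptions. Later work, such as \cite{HM,Leslie}, takes this theory from \cite{Levy}, and we know of no other proof in this generality.

Levy's proof uses theorems of Pommerening, Premet and Kawanaka to attach to each $e\in\cN$ an associated cocharacter with values in $K$. The main step is to show that this cocharacter is conjugate to a $\theta$-split one. That is done by a reduction to semiregular elements, followed by a calculation in each Dynkin type. We replace this whole line of argument by three observations.

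\begin{enumerate}
\item The cone $\cN$ lies in $G\cdot\fn$, where $\fn$ is the nilradical of a minimal $\theta$-split parabolic. There is room in $G\cdot\fn$ for only one $G$-orbit of the dimension of a regular one. So any two elements of $\cN_\reg$ have the form $e$ and $g\cdot e$ (Lemma \ref{parab}).
\item The element $\tau(g)$ fixes $e$. After multiplying $g$ by a square root of the unipotent part of $\tau(g)$, we may assume that $s=\tau(g)$ is semisimple.
\item Regularity forces $\ker(\ad e)$ into the fixed space of $\Ad s$. But $\ad e$ is nilpotent, so its kernel meets every eigenspace of $\Ad s$. Hence $s$ is central (Lemma \ref{key}), that is, $g\in K^*$.
\end{enumerate}

The ingredients have precedents. The orbit in (1) is a Richardson orbit \cite{Ri74}, and the argument used to find it is familiar from the theory of sheets \cite{BK}; see \cite{Bulois} for sheets of symmetric Lie algebras in characteristic zero. The square root in (2) is the classical device for proving that similar symmetric matrices are orthogonally similar; see for instance \cite[Lemma 2.4]{JPS}. Levy already considers the Jordan decomposition of $\tau(g)$, and obtains $Z_G(e)^\circ\subseteq Z_G(s)$ from the inequality that we use in (3). He then needs his description of the associated cocharacter to conclude. Over ${\mathbb C}$, an infinitesimal relative of (3) was deduced from the Kostant--Rallis theory by Popov \cite{Popov}. The point of this note is that (1)--(3) suffice.

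Sect.~\ref{prelim} lists the standard facts that we quote and proves two lemmas on orbits. Sect.~\ref{reduction} is a short reduction, needed only because of $\PGL_n$ with $p\mid n$. We prove Thm.~\ref{nilthm} in Sect.~\ref{cone} and deduce Thm.~\ref{fibthm} in Sect.~\ref{fibres}. The density argument in Sect.~\ref{equi} and the passage to arbitrary fibres follow the outline of \cite{KR,Levy}. They are proved here in full, without the Chevalley restriction theorem, the polynomiality of $k[\fp]^K$ or the Kostant--Rallis subalgebra $\fg^*$. No result of \cite{KR} or \cite{Levy} is assumed. We do not treat the other topics of \cite{Levy}, such as the number of components of $\cN$ or the infinitesimal invariants.

\medskip
{\it Notation.} The differential of $\theta$ is also written $\theta$, and $g\cdot x$ means $\Ad g(x)$. We write $\fg^S$ for the centralizer in $\fg$ of an element or subgroup $S$ of $G$, and $\fz_\fg(x)$ for the kernel of $\ad x$. The adjoint group of $G$ is $\Gad$. For a root $\beta$ of a maximal torus, $e_\beta$ is a Chevalley root vector and $h_\beta=d\beta^\vee(1)=[e_\beta,e_{-\beta}]$.

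\section{Preliminaries}\label{prelim}

\subsection{Summary of Known Results}

A torus of $G$ is {\it $\theta$-split} if $\theta$ acts on it by inversion. Fix a maximal $\theta$-split torus $A$. Let $\fa=\Lie(A)$, let $M=Z_K(A)^\circ$, and let $\Phi_A$ be the set of non-zero weights of $A$ on $\fg$. The following facts, found in the papers of Vust \cite[\S1]{Vust} and Richardson \cite{Ri82}, require only $p\neq2$.

\begin{itemize}
\item[(S1)] {\it $K$ is reductive with Lie algebra $\fk$, and all maximal $\theta$-split tori are $K$-conjugate. We have $Z_G(A)=MA$ and $\fg^A\cap\fp=\fa$. Maximal tori containing $A$ are $\theta$-stable} \cite[\S\S2--3]{Ri82}.
\item[(S2)] {\it Each semisimple element of $\tau(G)$ lies in a maximal $\theta$-split torus} \cite[6.3]{Ri82}.
\item[(S3)] {\it $K^*=F^*K$, where $F^*=\{b\in A\mid b^2\in Z(G)\}$} \cite[8.1]{Ri82}.
\item[(S4)] {\it $\Phi_A$ is a root system, possibly non-reduced} \cite[4.7]{Ri82}.
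\end{itemize}

The remaining facts do not involve $\theta$.

\begin{itemize}
\item[(G1)] {\it If $s$ is a semisimple element of $G$ or of $\fg$, then $Z_G(s)^\circ$ is reductive, its Lie algebra is the centralizer of $s$ in $\fg$, and the $G$-orbit of $s$ is closed} \cite[9.1, 9.2, 13.19]{Borel}, \cite[II.4.1]{SS}.
\item[(G2)] {\it The differential of $G\to\Gad$ is bijective on nilpotent elements} \cite[2.7]{Jantzen}.
\item[(G3)] {\it Let $G$ be $\GL_n$, or simple and not of type $A$ with $p$ good. Then $\fg$ has finitely many nilpotent orbits, $\Lie Z_G(e)=\fz_\fg(e)$ for nilpotent $e$, and $\fg$ has a non-degenerate $G$-invariant symmetric bilinear form} \cite{Ri67}, \cite[I.5]{SS}. {\it In the second case $\fg$ is a simple Lie algebra, hence a simple $G$-module} \cite{Hog}.
\item[(G4)] {\it A prime $p$ is good for a root system $\Phi$ if and only if ${\mathbb Z}\Phi/{\mathbb Z}\Psi$ has no $p$-torsion for any $\Psi\subseteq\Phi$} \cite[I.4]{SS}.
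\item[(G5)] {\it When a reductive group acts on an affine variety, each fibre of the quotient morphism contains exactly one closed orbit} \cite{GIT}.
\end{itemize}

We also recall that homogeneous polynomials of positive degree define a finite morphism on a closed cone if their only common zero on the cone is the origin.

\subsection{Orbits in $\fp$}

Choose a cocharacter $\mu$ of $A$ with $\langle\alpha,\mu\rangle\neq0$ for all $\alpha\in\Phi_A$, and let $\fn$ be the sum of the positive weight spaces of $\mu$ in $\fg$. Let $Q=Z_G(A)U$ be the corresponding parabolic subgroup, whose unipotent radical $U$ has Lie algebra $\fn$. Since $\theta$ inverts $\mu$, we have $\fg=\theta(\fn)\oplus\fg^A\oplus\fn$. By (S1), therefore, $\fp=\fa\oplus(1-\theta)\fn$, and
\begin{equation}\label{dims}
\dim\fn=\dim G/Q=d,\qquad \dim G/Z_G(A)=2d.
\end{equation}
The two lemmas of this subsection do not require $p$ to be good.

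\begin{lemma}\label{dense}
(a) $K\cdot\fa$ is dense in $\fp$.

(b) For every $x\in\fp$ we have $\dim Z_G(x)\geq\dim Z_G(A)$, that is, $\dim G\cdot x\leq 2d$. Equality holds if and only if $x$ is regular.

(c) $k[\fp]^K=k[\fp]^{K^*}$.
\end{lemma}

\begin{proof}
Let $T\supseteq A$ be a maximal torus, and let $\beta$ be a root of $T$ which is non-trivial on $A$. We first check that $d\beta|_\fa\neq0$. Put $\gamma=\theta(\beta)\neq\beta$ and $c=\langle\beta,\gamma^\vee\rangle$. Applying $\theta$ gives $c=\langle\gamma,\beta^\vee\rangle$, so $c\in\{-2,-1,0,1\}$. Suppose $c=-1$. Then $\beta+\gamma$ is a root and $\beta-2\gamma$ is not, so $[e_\beta,e_\gamma]$ is $\pm e_{\beta+\gamma}$ or $\pm2e_{\beta+\gamma}$. Thus $[e_\beta,\theta(e_\beta)]$ is a non-zero root vector lying in $\fg^A\cap\fp=\fa$, which is absurd. Hence $d\beta$ takes the value $2-c\in\{1,2,4\}$ on the element $h_\beta-h_\gamma$ of $\fa$, and this value is non-zero in $k$.

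We can therefore choose $a\in\fa$ with $\fz_\fg(a)=\fg^A$. Then $\fg=\fg^A\oplus[\fg,a]$, and so $\fp=\fa\oplus[\fk,a]$. The action map $K\times\fa\to\fp$ thus has surjective differential at $(1,a)$, which proves (a).

The inequality in (b) is a closed condition on $x$ and holds on $K\cdot\fa$, so it holds on $\fp$. It is an equality for $x=a$. This proves (b).

If $f\in k[\fp]^K$ and $b\in F^*$, then $b\cdot f$ is $K$-invariant and agrees with $f$ on $\fa$. So $b\cdot f=f$ by (a), and (c) follows from (S3).
\end{proof}

The next lemma is the tangent space argument of Richardson \cite{Ri67} and Vinberg \cite{Vinberg}.

\begin{lemma}\label{tangent}
Let $x\in\fp$ satisfy $\Lie Z_G(x)=\fz_\fg(x)$, and let $X=(G\cdot x)\cap\fp$. Then $X$ consists of finitely many $K$-orbits, each closed in $X$, and $\dim K\cdot x=\dim[\fk,x]$.
\end{lemma}

\begin{proof}
Let $y\in X$. The hypothesis gives $T_y(G\cdot y)=[\fg,y]$, so
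$$T_yX\subseteq[\fg,y]\cap\fp=[\fk,y]\subseteq T_y(K\cdot y)\subseteq T_yX.$$
All these spaces are therefore equal. It follows that $X$ is smooth and that each $K$-orbit is open in $X$. Hence the orbits are finite in number and closed in $X$.
\end{proof}

\section{A reduction}\label{reduction}

\begin{lemma}\label{red}
It suffices to prove Thm.~\ref{nilthm} under the following hypotheses.

(H1) $\fg$ has finitely many nilpotent $G$-orbits, and $\Lie Z_G(e)=\fz_\fg(e)$ for every nilpotent $e\in\fg$.

(H2) $\fg$ has a non-degenerate symmetric bilinear form invariant under $G$ and $\theta$.
\end{lemma}

\begin{proof}
We first show that the theorem holds for $G$ if and only if it holds for $\Gad$. By (G2), the linear map $\fg\to\Lie(\Gad)$ restricts to a bijection between the nilpotent cones. Only $0$ maps to $0$, so this bijection is a finite morphism, hence a homeomorphism. It commutes with $G$ and $\theta$. It therefore identifies $\cN$ with its analogue for $\Gad$, and preserves the dimensions of $G$-orbits. The group $K^*$ maps onto $\Gad^\theta$, which is its analogue for $\Gad$. Finally, the image $\bar A$ of $A$ is maximal $\theta$-split, since its centralizer is the image of $MA$, on which $\theta$ is trivial modulo $\bar A$. By (\ref{dims}) and Lemma \ref{dense}(b), the number $d$ and the notion of regularity are unchanged.

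It remains to find a group $G'$ with adjoint group $\Gad$, and an involution of $G'$ lifting $\theta$, which satisfy (H1) and (H2). Write $\Gad$ as a product of simple groups, and obtain $G'$ by replacing each factor $\PGL_n$ by $\GL_n$. Then (H1) holds by (G3).

The group $\Aut(\PGL_n)$ consists of the inner automorphisms, extended when $n\geq3$ by the inverse transpose. It acts on $\GL_n$ by the same formulas, and preserves the trace form.

On any other factor, the form $B$ of (G3) is unique up to a scalar by Schur's lemma. So an automorphism $\sigma$ of that factor multiplies $B$ by a scalar. To compute the scalar we may compose $\sigma$ with an inner automorphism, and assume that it stabilizes a Borel subgroup and a maximal torus in it. Then $\sigma$ fixes $h_\beta$, where $\beta$ is the highest root. As $B(h_\beta,h_\beta)=2B(e_\beta,e_{-\beta})\neq0$, the scalar is $1$.

Identify isomorphic factors and give them the same form. The group $\Aut(\Gad)$ is a product of wreath products of the automorphism groups just considered. It therefore acts on $G'$ and preserves the sum of the forms. This gives the lift of $\theta$, and (H2).
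\end{proof}

\section{The nilpotent cone}\label{cone}

\subsection{A Richardson Orbit}

Embed $G$ as a closed subgroup of some $\GL_m$, and let $\chi:\fg\to k^m$ be given by the non-leading coefficients of the characteristic polynomial. Then $\chi$ is $G$-invariant, and $\chi(x)=0$ if and only if $x$ is nilpotent.

\begin{lemma}\label{parab}
(a) Each irreducible component of $\cN$ has dimension at least $d$.

(b) Any two elements of $\cN_\reg$ are $G$-conjugate.
\end{lemma}

\begin{proof}
The subgroup $AU$ is normal in $Q$, so its Lie algebra $\fa+\fn$ is $Q$-stable. Since $G/Q$ is complete, $G\cdot(\fa+\fn)$ is closed in $\fg$. It contains $K\cdot\fa$, so by Lemma \ref{dense}(a)
$$\fp\subseteq G\cdot(\fa+\fn).$$
For $a\in\fa$ and $n\in\fn$ we have $\lim_{t\to0}\mu(t)\cdot(a+n)=a$, and hence $\chi(a+n)=\chi(a)$.

It follows that $\chi(\fp)=\chi(\fa)$ has dimension at most $r$. As $\cN$ is a fibre of $\chi|_\fp$, its components have dimension at least $\dim\fp-r=d$. This is (a).

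It also follows that $a+n$ is nilpotent only if $a=0$. Thus $\cN\subseteq G\cdot\fn$. The closed set $G\cdot\fn$ is irreducible, of dimension at most $\dim G/Q+\dim\fn=2d$. If $e\in\cN_\reg$, then $G\cdot e$ has dimension $2d$, so it is open and dense in $G\cdot\fn$. Two such orbits must meet, which proves (b).
\end{proof}

\subsection{Density of the Regular Elements}\label{equi}

For the rest of this section we assume (H1) and (H2), as Lemma \ref{red} permits.

\begin{proposition}\label{equidim}
The set $\cN_\reg$ is dense in $\cN$, and each irreducible component of $\cN$ has dimension $d$.
\end{proposition}

\begin{proof}
By (H1) and Lemma \ref{tangent}, $K$ has finitely many orbits in $\cN$. So each component $C$ of $\cN$ is the closure of an orbit $K\cdot e$. The form in (H2) makes $\fk$ and $\fp$ orthogonal, so it is non-degenerate on each. The maps $\ad e:\fk\to\fp$ and $\ad e:\fp\to\fk$ are adjoint up to sign, and hence have the same rank. Using Lemmas \ref{dense}(b), \ref{tangent} and \ref{parab}(a), we get
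$$2d\geq\dim G\cdot e=\dim[\fg,e]=2\dim[\fk,e]=2\dim C\geq2d.$$
Thus $e$ is regular and $\dim C=d$.
\end{proof}

\subsection{Conjugacy of Regular Nilpotent Elements}

\begin{lemma}\label{key}
Let $e\in\cN_\reg$, and let $s$ be an element of a maximal $\theta$-split torus such that $s\cdot e=e$. Then $s\in Z(G)$.
\end{lemma}

\begin{proof}
Conjugating by $K$, we may assume that $s\in A$. By (G1), $H=Z_G(s)^\circ$ is reductive with Lie algebra $\fh=\fg^s$, and $e\in\fh$. The group $H$ is $\theta$-stable and contains the connected group $Z_G(A)$. Lemma \ref{dense}(b), applied to $H$, gives the second inequality in
$$\dim\fz_\fh(e)\geq\dim Z_H(e)\geq\dim Z_H(A)=\dim Z_G(A)=\dim\fz_\fg(e).$$
The last equality holds by the regularity of $e$ and (H1). Hence $\fz_\fg(e)\subseteq\fg^s$.

Each eigenspace of $\Ad s$ is stable under the nilpotent operator $\ad e$, and so contains a non-zero element of $\fz_\fg(e)$. The only eigenvalue of $\Ad s$ is therefore $1$. Since $s$ is semisimple, it is central.
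\end{proof}

\begin{proof}[Proof of Thm.~\ref{nilthm}]
Let $e,e'\in\cN_\reg$. By Lemma \ref{parab}(b), $e'=g\cdot e$ for some $g\in G$. Applying $\theta$ gives $e'=\theta(g)\cdot e$. So $y=\tau(g)$ fixes $e$, and clearly $\theta(y)=y^{-1}$. Let $Y$ be the closed subgroup generated by $y$. It is commutative, it fixes $e$, and $\theta$ acts on it by inversion.

Let $y=su$ be the Jordan decomposition in $Y$. The closed subgroup generated by $u$ is cyclic of odd order if $p>0$, and is trivial or isomorphic to the additive group if $p=0$. In either case $u=v^2$ for some $v\in Y$. Then
$$gv\cdot e=e',\qquad \tau(gv)=v^{-1}y\,\theta(v)=yv^{-2}=s.$$
By (S2), $s$ lies in a maximal $\theta$-split torus. It fixes $e$, so it is central by Lemma \ref{key}. Hence $gv\in K^*$.

Thus the open $K^*$-stable subset $\cN_\reg$ of $\cN$ is one orbit. By Prop.~\ref{equidim} it is dense, so $K^*$ is transitive on the components of $\cN$, and these have dimension $d$.
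\end{proof}

\section{Fibres of the quotient morphism}\label{fibres}

We now drop (H1) and (H2). For $a\in\fa$, let $L=Z_G(a)^\circ$ and $\fl=\Lie(L)=\fz_\fg(a)$. The group $L$ is reductive and $\theta$-stable, and it contains $Z_G(A)$. Let $\Phi$ be the root system of $G$ relative to a maximal torus $T\supseteq A$. That of $L$ is $\Phi_L=\{\beta\in\Phi\mid d\beta(a)=0\}$. For $\Psi\subseteq\Phi_L$, the group ${\mathbb Z}\Phi_L/{\mathbb Z}\Psi$ embeds in ${\mathbb Z}\Phi/{\mathbb Z}\Psi$. So $p$ is good for $L$ by (G4), and Thm.~\ref{nilthm} applies to $L$. We write $K_L$, $K_L^*$, $F_L^*$ and $\cN_L$ for the objects attached to $(L,\theta)$.

\begin{lemma}\label{shape}
Every fibre of $\pi$ meets $\fa$. The fibre through $a\in\fa$ is $K\cdot(a+\cN_L)$.
\end{lemma}

\begin{proof}
The map $\chi|_\fa$ vanishes only at $0$, so it is finite. It factors through $\pi|_\fa$, which is therefore finite too. By Lemma \ref{dense}(a), $\pi|_\fa$ is dominant. Hence it is surjective.

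By (G1) and Lemma \ref{tangent}, semisimple elements of $\fp$ have closed $K$-orbits. So by (G5) the semisimple elements of any fibre form one $K$-orbit, and this orbit meets $\fa$.

Let $a\in\fa$ and $f\in k[\fp]^K$. The function $x\mapsto f(a+x)$ on $\fl\cap\fp$ is $K_L$-invariant, hence $K_L^*$-invariant by Lemma \ref{dense}(c). By Thm.~\ref{nilthm} it is constant on $\cN_L$. Thus $\pi(a+\cN_L)=\{\pi(a)\}$.

Now let $x\in\fp$. Its Jordan components $x_s$ and $x_n$ lie in $\fp$, by uniqueness of the decomposition. Conjugating $x_s$ into $\fa$ and using the last paragraph, we see that $\pi(x)=\pi(x_s)$. So $\pi(x)=\pi(a)$ if and only if $x_s\in K\cdot a$, that is, if and only if $x\in K\cdot(a+\cN_L)$.
\end{proof}

The group $K_L^*$ need not lie in $K^*$. The next lemma shows that this does not affect the orbits. The idea of extending a basis of restricted roots is taken from \cite{Levy}.

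\begin{lemma}\label{signs}
$F_L^*\subseteq Z(L)F^*$.
\end{lemma}

\begin{proof}
The non-zero weights of $A$ on $\fl$ form the set $\Sigma=\{\alpha\in\Phi_A\mid d\alpha(a)=0\}$. We claim that $\Sigma=\Phi_A\cap{\mathbb Q}\Sigma$. Suppose that $\beta\in\Phi$ and $\beta|_A=\sum c_i\beta_i|_A$, with $c_i\in{\mathbb Q}$ and $\beta_i\in\Phi_L$. As $A$ is the largest $\theta$-split subtorus of $T$, the characters of $T$ which are trivial on $A$ are fixed by $\theta$. Hence
$$\beta-\theta(\beta)=\sum c_i(\beta_i-\theta(\beta_i))\in{\mathbb Z}\Phi\cap{\mathbb Q}\Phi_L.$$
By (G4), $N(\beta-\theta(\beta))\in{\mathbb Z}\Phi_L$ for some integer $N$ which is non-zero in $k$. Evaluating the differential at $a$ gives $2N\,d\beta(a)=0$, which proves the claim.

By (S4) and \cite[VI.1.7, Prop.~24]{Bourbaki}, the claim implies that a basis $\Pi_L$ of $\Sigma$ extends to a basis $\Pi$ of $\Phi_A$. Let $b\in F_L^*$, so that $\alpha(b)=\pm1$ for $\alpha\in\Pi_L$. Since $\Pi$ is linearly independent, there is $b'\in A$ with $\alpha(b')=\alpha(b)$ for $\alpha\in\Pi_L$ and $\alpha(b')=1$ for $\alpha\in\Pi\setminus\Pi_L$. All roots of $G$ are trivial on $(b')^2$, and all roots of $L$ are trivial on $b(b')^{-1}$. So $b'\in F^*$ and $b\in Z(L)b'$.
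\end{proof}

\begin{proof}[Proof of Thm.~\ref{fibthm}]
By Lemma \ref{shape}, the fibre is $K\cdot(a+\cN_L)$ for some $a\in\fa$. Let $R$ be the set of its regular elements. Then $R$ is open in the fibre, and it is $K^*$-stable by Lemma \ref{dense}(c).

For $e\in\cN_L$ we have $Z_G(a+e)^\circ=Z_L(e)^\circ$. Since $Z_L(A)=Z_G(A)$, Lemma \ref{dense}(b) shows that $a+e$ is regular in $\fp$ if and only if $e$ is regular in $\fl\cap\fp$. Hence
$$R=K\cdot(a+(\cN_L)_\reg).$$
By Thm.~\ref{nilthm} for $L$, this set is dense in the fibre, and $(\cN_L)_\reg$ is one orbit of $K_L^*=F_L^*K_L$. As $Z(L)$ acts trivially on $\fl$, Lemma \ref{signs} shows that $(\cN_L)_\reg$ is already one orbit of $F^*K_L$. This group fixes $a$ and lies in $K^*$. Therefore $R$ is one $K^*$-orbit.
\end{proof}

\begin{rk}
Regularity is often defined by means of centralizers in $K$, or in $\fg$ or $\fk$. The theorems are unaffected. Indeed, by Thm.~\ref{nilthm} and (S3), $(\cN_L)_\reg$ is a finite union of $K_L$-orbits, all of dimension $\dim\cN_L=\dim K_L-\dim M$. The other $K_L$-orbits in $\cN_L$ have smaller dimension. Since $Z_K(a+e)^\circ=Z_{K_L}(e)^\circ$, it follows that $\dim Z_K(x)\geq\dim M$ for all $x\in\fp$, with equality exactly when $x$ is regular. Under the standard hypotheses used in \cite{Levy} we also have $\dim\fz_\fg(x)=\dim Z_G(x)$ \cite[2.9]{Jantzen}, and then $\dim\fz_\fk(x)=\dim Z_K(x)$ by Lemma \ref{tangent}.
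\end{rk}

\end{document}
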